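\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\begin{document}
\title{Conjugacy in an extension of Thompson's group, generic case complexity, and simple sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Undecidable conjugacy problems tend to become easy once a sparse set of inputs is ignored. We show that this can fail completely, even if the word problem is decidable. We construct a finitely presented group $G$ with decidable word problem, a finite generating set, and a strongly generic set $I$ of pairs of words such that every correct partial algorithm for conjugacy in $G$ halts on only finitely many pairs in $I$. In particular, conjugacy in $G$ is not generically decidable.

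The group contains Thompson's group $V$ and acts on the Cantor set. A back-to-base estimate shows that a random word has one attracting and one repelling fixed point, both eventually periodic. Whether two such words are conjugate depends on whether their periods have been printed by a certain program. That program follows Post's construction of a simple set.
\end{abstract}

\section*{Introduction}
Dehn's \emph{word problem} asks whether a word represents $1$ in a given group. His \emph{conjugacy problem} asks whether two words represent conjugate elements. There are finitely presented groups in which the first is decidable and the second is not \cite{Miller}. Generic case complexity \cite{KMSS} revealed how rare the difficult inputs usually are. Conjugacy is generically decidable in every finitely generated group with infinite abelianization \cite{KMSS}, and this covers Miller's groups; see \cite{BMR} for a finer analysis. Diekert, Myasnikov, and Wei{\ss} solved conjugacy in Baumslag's group in strongly generic polynomial time, although no elementary algorithm is known for all inputs \cite{DMW}. They later treated many other HNN extensions and amalgams \cite{DMW2}.

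This leaves a basic question, which is also the one raised by conjugacy-based cryptography. \emph{Is there a finitely presented group with decidable word problem in which conjugacy is undecidable on every generic set of inputs?} The closest results known to us start from an undecidable word problem. In a finitely presented amenable group, such a word problem stays undecidable on every strongly generic set \cite{GMO}. The Dehn monsters of Myasnikov and Osin \cite{MO} have extremely undecidable word and conjugacy problems, but they are only recursively presented. Their paper ends by asking for an extreme example of this kind with decidable word problem.

We answer the question above by a group $G$ with the following properties.
\begin{itemize}
\item $G$ is finitely presented and its word problem is decidable.
\item For a suitable finite generating set, there is a strongly generic set of pairs on which each correct partial algorithm for conjugacy halts only finitely often.
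\item Hence every such algorithm answers only an exponentially small fraction of the inputs of length $n$, however much time it is given.
\end{itemize}

Our generic case analysis parallels that of \cite{DMW}: a random word hardly ever comes back to the base, so it is hyperbolic, and conjugacy of hyperbolic elements is a local question. In Baumslag's group that local question is easy. Here it concerns the cyclic groups of germs at two fixed points. We join these cyclic groups by stable letters, in the way Baumslag's stable letter joins two cyclic subgroups, but we add the stable letters at unpredictable times. Britton reductions still solve the word problem, because a given word can reach only finitely many of them.

Several ingredients are borrowed. Groups defined by adding germs or sections to $V$ appear in \cite{BHM,Nek}. The infinite repetition trick goes back to Mather \cite{Mather}, and the simulation of infinitely many relations by finitely many to Higman \cite{Higman}. Pivots for random walks are used in \cite{Gouezel}. Kleene's recursion theorem is used to make a structure encode itself in the work on the Boone--Higman conjecture \cite{OpenAI}. The diagonalization is Post's \cite{Post}.

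\subsection*{Notation and preliminaries}
\noindent{\bf Generic case complexity.} For a finite generating set $S$, an input of size $n$ is a pair of words of length $n$ over $S^{\pm1}$, with the uniform distribution. A set of inputs is \emph{generic} if its probability tends to $1$. It is \emph{strongly generic} if the convergence is exponentially fast. A partial algorithm is \emph{correct} if it is right whenever it halts. A problem is \emph{generically decidable} if some correct partial algorithm halts on a generic set.

\noindent{\bf Group theory.} Actions are on the right, and $g^h=h^{-1}gh$. For HNN extensions and amalgams see \cite{LS}. We need one deep result \cite[Thm.~1.1]{BORS}: a finitely generated group with decidable word problem embeds quasi-isometrically in a finitely presented group with recursively bounded Dehn function. In the larger group, the word problem and membership in the smaller group are therefore decidable.

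\noindent{\bf Thompson's group.} Let $\CS=\{0,1\}^{\mathbb N}$, and let $[\sigma]$ be the \emph{cylinder} of all points with prefix $\sigma$. A \emph{$V$-bijection} between clopen sets is one given by finitely many prefix replacements $\sigma\xi\mapsto\sigma'\xi$. Those of $\CS$ form the finitely presented group $V$. Let $V(W)$ be the subgroup supported in a non-empty clopen set $W$. We use the following standard facts \cite{BQ,CFP}. Any two non-empty clopen sets are related by a $V$-bijection. The group $V(W)\cong V$ is generated by finitely many \emph{swaps} of two disjoint cylinders, and these cylinders can be taken arbitrarily small. If $W$ meets $W'$, then $V(W)$ and $V(W')$ generate $V(W\cup W')$.

The \emph{copy} $g_{[\sigma]}$ of a homeomorphism $g$ maps $\sigma\xi$ to $\sigma(\xi g)$ and fixes all other points. Copies of words are taken letter by letter. The \emph{tail class} of a point is its $V$-orbit.

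\noindent{\bf Glossary.} The \emph{fibres} are the cylinders $[0^n10]$ for $n\ge0$, and such a fibre has \emph{type} $n\bmod4$. The \emph{gaps} are the cylinders $[0^n11]$ for $n\ge1$. Fibres and gaps are called \emph{cells}, and we identify a cell with its word. The cells partition $D\sm\{0^\infty\}$, where $D=\CS\sm[11]$. We write $*=111$, and $\tau_c\in V$ is the swap of a cell $c$ with $[*]$.

\section{The group $G$}\label{sec:group}

\subsection{A universal permutation group}
In each step a program may print one of two things. It may print a \emph{relator}, which is a word over some alphabet of integers with formal inverses. Or it may \emph{activate} a binary word containing $1111$.

Let $\omega(j,t)$ be the relator printed by program $j$ in step $t$, if there is one, followed by $aa^{-1}$ for each letter $a$ printed up to then, followed by a blank. Let
\[C=\{(j,t,i)\mid 1\le i\le|\omega(j,t)|\}.\]
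The triple $(j,t,i)$ \emph{carries} the letter $\omega(j,t)_i$. For fixed $j$, the triples carrying a given letter form a decidable set which is empty or infinite. So there are computable permutations $\pi,\mu,\nu$ of $C$ as follows.
\begin{itemize}
\item $\pi$ increases $i$ cyclically by one.
\item The orbits of $\mu$ are the sets just mentioned.
\item $\nu$ is a single cycle on the triples $(j,t,1)$ and fixes all others.
\end{itemize}
The free group $F=F(\pi,\mu,\nu)$ acts transitively on $C$.

\begin{lemma}\label{lem:P}
There is a finitely presented group $P\ge F$ in which the word problem and membership in $F$ are decidable. It acts computably and transitively, with finitely generated stabilizers, on a set $\Omega$ which contains the $F$-set $C$ as a decidable subset.
\end{lemma}
\begin{proof}
Let $F_0\le F$ be a point stabilizer. Membership in $F_0$ is decidable, so the double $F*_{F_0}\bar F$ has computable normal forms. Embed it in $P$ by \cite{BORS}, and let $\Omega=\bar F\backslash P$. Membership in $F$, in $\bar F$ and in $\bar FF$ is decidable. Since $F\cap\bar F=F_0$, the $F$-orbit of the trivial coset is $C$.\qed
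\end{proof}

\subsection{Letters}
From now on we fix a program $\iota$, to be chosen in Section~\ref{sec:generic}. All definitions are effective in $\iota$.

If $\iota$ activates $u_n$ in step $n$, let $v_n$ be a product of at most two swaps with $u_n\xi\mapsto0^4\xi$. Define a homeomorphism $\kappa_n$ recursively by
\begin{equation}\label{eq:kappa}
\kappa_n=v_n\,(\kappa_n)_{[0^4]}.
\end{equation}
It maps $u_n^\infty$ to $0^\infty$ and conjugates the map $\xi\mapsto u_n\xi$ to $\xi\mapsto0^4\xi$. For all other $n\ge 0$ let $\kappa_n=1$.

A \emph{cellular} homeomorphism $a$ fixes $0^\infty$ and $[11]$ pointwise and maps $c\,\xi$ to $(ca)(\xi\gamma_c)$. Here $c\mapsto ca$ is a permutation of the cells, and $\gamma_c$ is the \emph{section} at $c$. Permutations and sections which we do not mention are trivial. We now define a finite set of homeomorphisms, called \emph{letters}, all supported in $D$.

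\noindent{\bf Constants.} These are computable permutations of the cells with trivial sections.
\begin{itemize}
\item Identify $\Omega$ with the set of fibres. The generators of $P$ are constants, and we include $\pi,\mu,\nu$ among them. The fibres $(\iota,t,i)$ are called \emph{own}.
\item $\chi$ is a single cycle on the cells which are not own.
\item For $i=1,2$, the constant $s_i$ is a single two-sided infinite cycle. Its forward half lists the fibres of type $i$, starting with a fibre $c_i$. The backward halves of $s_1$ and $s_2$ partition the remaining cells.
\item Index the fibres, independently of $\Omega$, by $\Z\times\Z$. Then $p$ maps $(0,j)$ to $(0,j+1)$, and $q$ maps $(n,j)$ to $(n+1,j)$. Put $p_n=q^{-n}pq^n$.
\end{itemize}

\noindent{\bf The letter $\Psi$.} Its section at the fibre $(n,j)$ is $\kappa_n$ for $n,j\ge0$.

The constants and $\Psi$ are the \emph{basic} letters. Let $Y$ consist of them and of the generators of $V$ specified in Lemma~\ref{lem:swap}. We read relators as words over $Y^{\pm1}$; blanks and unknown symbols stand for $1$.

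Let $B=[0^4]\sm[0^8]$ and $M_0=\CS\sm([0^4]\cup[11])$. Fix $z\in V$ with $0^4\xi\mapsto0^8\xi$ and $110^4\xi\mapsto11\xi$ which maps $[11]\sm[110^4]$ onto $M_0$ and $M_0$ onto $B$.

\noindent{\bf The remaining letters.} Let $Z=Y\cup\{N,J,\Phi\}$. Let $\cB$ consist of finitely many generators of $V(B)$ and the copies $a_{[0^410]}$ for $a\in Z$.
\begin{itemize}
\item For $b\in\cB$, the letter $b^\infty$ is the infinite product $\prod_{j\ge0}b^{z^j}$.
\item If $\gamma\in Y$ or $\gamma=b^\infty$, the \emph{primed} letter $\gamma'$ has section $\gamma$ at all fibres of type~$1$ and section $\gamma'$ at all fibres of type~$2$. Words are primed letter by letter.
\item Let $\omega=\omega(\iota,t)$. At the own fibre $(\iota,t,i)$, the letter $N$ has section $\omega_i'$, and the letter $J$ has section $(\omega_1\cdots\omega_{i-1})'$.
\item $\Phi$ has each primed letter as its section at exactly one fibre of type~$3$.
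\end{itemize}

To \emph{evaluate} a letter at a point, we unfold these definitions and (\ref{eq:kappa}). Exactly one of three things happens. We may arrive at elements of $V$ only. We may meet a letter at $0^\infty$, or some $\kappa_n$ at $u_n^\infty$. Or the unfolding never ends. In the last case the point is left fixed and has a tail which is an infinite product of fibre words. Each self-reference passes a fibre word and leaves it unchanged, so the definitions do give homeomorphisms.

\subsection{Labels}
We shall distinguish more elements than the action on $\CS$ does. Let $\cQ$ be the set of eventually periodic points which end in $0^\infty$ or contain $1111$ infinitely often. It is invariant under all letters, and every evaluation at a point of $\cQ$ ends.

Let $\Lambda_0$ be the groupoid with object set $\cQ$ generated by the germs of $V$, a loop at $0^\infty$ for each basic letter, and an arrow $\kappa_n\colon u_n^\infty\to0^\infty$ for each activation. Its relations are:
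\begin{itemize}
\item those between germs of $V$, and those of $P$;
\item $\Psi$ commutes with all $p_n$, $n\ge0$;
\item $\kappa_n$ conjugates the germ of $\xi\mapsto u_n\xi$ to the germ of $z$.
\end{itemize}
Evaluating a basic letter $a$ at $\xi\in\cQ$ produces an arrow $\xi\to\xi a$, its \emph{label} at $\xi$. An element of $V$ is labelled by its germs. Labelled homeomorphisms multiply in the obvious way. Let $G_0$ be the group of labelled homeomorphisms generated by $Y$.

We obtain $\Lambda$ from $\Lambda_0$ by adding a loop at $0^\infty$ for every other letter except $\Phi$, which is trivial near that point. The new relations are:
\begin{itemize}
\item the $\gamma'$ with $\gamma\in Y$ satisfy the relations of $G_0$;
\item all primed letters commute with $s_1,s_2$, and all $b^\infty$ commute with $z$;
\item the following relations for $N$ and $J$:
\end{itemize}
\begin{equation}\label{eq:NJ}
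[N,\mu]=[N,\chi]=[J,\nu]=[J,\chi]=1,\qquad J^{-1}\pi J=N\pi .
\end{equation}
Let $G$ be the group generated by $V$ and all letters, with labels in $\Lambda$. Let $\Gamma$ be the free product of $G_0$ with the free group on the letters $b^\infty$.

\begin{lemma}\label{lem:labels}
The groupoid $\Lambda_0$ embeds in $\Lambda$, and so does $\Gamma$ by priming. The word problem of $\Lambda_0$ is decidable. That of $\Lambda$ is decidable if that of $G_0$ is.
\end{lemma}
\begin{proof}
Choose a base point in each tail class of $\cQ$. The germs of $V$ fixing it form an infinite cyclic group. A loop in a groupoid is trivial if and only if it is trivial in the group with the same presentation \cite{Higgins}, so we may work with groups.

Start with the free product of these cyclic groups, $P$, and $F(\chi,s_1,s_2,p,q)$. The letters $\Psi$, $\kappa_n$, $b^\infty$ and $N$ are stable letters of HNN extensions along subgroups with decidable membership. The primed letters are added by amalgamating $\Gamma\times\langle s_1,s_2\rangle$ along its second factor.

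Finally, $J$ is a stable letter for $\langle\pi,\nu,\chi\rangle\cong\langle N\pi,\nu,\chi\rangle$. The retraction $N\mapsto1$ shows that the second group is free on the given generators, and it reduces membership in it to membership in the first. Britton's lemma and the normal form theorem for amalgams now give all claims.\qed
\end{proof}

The following equations hold in $G$, as does (\ref{eq:kappa}) for copies of $\kappa_n$. At the exceptional point they are relations of $\Lambda$; elsewhere one compares sections.
\begin{gather}
\Psi(\Psi^{p_n})^{-1}=(\kappa_n)_{[(n,0)]},\qquad b^\infty=b\,(b^\infty)^z,\label{eq:psi}\\
\gamma'=\gamma_{[c_1]}(\gamma')^{s_1}=(\gamma')_{[c_2]}(\gamma')^{s_2}.\label{eq:prime}
\end{gather}
If a word $\rho$ is trivial in $G_0$, then $\rho'$ is trivial in $G$. Hence (\ref{eq:NJ}) holds in $G$ provided $\iota$ prints only such relators.

Every letter is $V$-conjugate to its copies, so $G$ contains all copies of its elements. By (\ref{eq:prime}), commutators of $\Phi$ with copies of $s_1$ and $s_2$ yield copies of $\gamma$ and $\gamma'$. Thus $Z$ generates $G$.

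\subsection{Rigidity}
A word $w$ is \emph{rigid} on $\sigma$ if its evaluation, letter by letter, can be completed from the prefix $\sigma$ alone and meets only prefix replacements. This is decidable, and it is inherited by extensions of $\sigma$. It implies that $w$ acts on $[\sigma]$ as a prefix replacement, with the labels of that replacement.

We call $w$ \emph{$\ell$-porous} if, for each sign, every $\sigma$ has an extension by $\ell$ bits on which $w^{\pm1}$ is rigid. The constants $\ell$ add up under concatenation. Every word in constants is $2$-porous, because one can move into a gap or into $[11]$. The $\kappa_n$ are porous with a common constant, because one can leave the ray $u_n^\infty$ or $0^\infty$ and then handle two swaps.

\begin{lemma}\label{lem:swap}
There are a finite generating set of $V$ and a number $\ell_0$ such that every swap can be written, effectively, as a word all of whose prefixes are $\ell_0$-porous.
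\end{lemma}
\begin{proof}
Include the swap $f$ of $[0]$ and $[1]$, the elements
\[t_i\colon\ 1\xi\mapsto1i\xi,\quad01\xi\mapsto1(1-i)\xi,\quad00\xi\mapsto0\xi\qquad(i=0,1),\]
the copies of these three in $[0]$, and the swap of $[1]$ and $[01]$.

A positive word in $t_0,t_1$, possibly followed by $f$, maps $[1]$ onto any prescribed $[\alpha]\neq\CS$. It is rigid on every word containing $1$, and its inverse is rigid on every word which is not a proper prefix of $\alpha$. So such words are uniformly porous.

Conjugation by one of them turns the swap of $[\alpha]$ and $[\beta]$ into a swap of $[1]$ and some $[0\beta']$. The same procedure inside $[0]$ turns this into a generator. Every prefix of the resulting word consists of boundedly many uniformly porous factors.\qed
\end{proof}

\section{The word problem in $G$}\label{sec:wp}

\subsection{Cutting words into pieces}
Let $H$ be a group generated by $V$ and some of the letters, defined by relations which hold in $G$. Assume that these include, for all its letters $a,b$,
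\begin{equation}\label{eq:support}
[a,V([11])]=1,\qquad[a,b_{[*]}]=1 .
\end{equation}
Copies of letters are understood as $V$-conjugates. By the first relation, they do not depend on the conjugator.

For a proper clopen set $U$, let $H_U$ be generated by $V(U)$ and all $a^v$ with $Dv\subseteq U$. By (\ref{eq:support}), $H_U$ and $H_{U'}$ commute if $U,U'$ are disjoint and do not cover $\CS$.

Let $H(W)$ be the set of elements which commute with $V(\CS\sm W)$ and lie in $H_U$ for some proper clopen $U\supseteq W$. Conjugating by $V(\CS\sm W)$, we can move $U\sm W$ into any non-empty clopen set disjoint from $W$. It follows that $H(W)$ is a group, and that $H(W)$ and $H(W')$ commute if $W,W'$ are disjoint and do not cover $\CS$. Moreover, a $V$-bijection $W\to W'$ between proper clopen sets induces an isomorphism $H(W)\to H(W')$.

A \emph{piece} from $W$ to $W'$ is a formal product $g\cdot v$, where $g\in H(W)$ and $v\colon W\to W'$ is a $V$-bijection. Elements of $V(W)$ may be moved from one factor to the other. Pieces can be composed and inverted.

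Pieces with disjoint domains and disjoint ranges have a \emph{union}: multiply the $g$'s and unite the $v$'s. For a partition of $\CS$ into at least three parts, the union is an element of $H$. By the commutation just proved, unions are compatible with composition.

\begin{lemma}\label{lem:split}
Let $a$ be a cellular letter with sections $\gamma_c$, whose copies are given as elements of the groups $H([\sigma])$. Suppose that for every cell $c$ we have in $H$
\begin{equation}\label{eq:split}
\tau_c^{\,a}=(\gamma_c)_{[*]}\;\tau_{ca}\;(\gamma_c)_{[*]}^{-1}.
\end{equation}
Then for every $n\ge1$, the element $a$ is the union of the identity on $[11]$, the pieces $(\gamma_c)_{[c]}\cdot(c\to ca)$ for the cells $c$ outside $[0^n]$, and a unique piece with domain $[0^n]$.
\end{lemma}
\begin{proof}
Let $E$ be the finite set of cells outside $[0^n]$. Put $g=\prod_{c\in E}(\gamma_c)_{[c]}\cdot v$, where $v\in V(D)$ maps $c\,\xi$ to $(ca)\xi$ for $c\in E$. Conjugation by $g$ also satisfies (\ref{eq:split}) for $c\in E$. So $ag^{-1}$ commutes with these $\tau_c$ and with $V([11])$, and together they generate $V(\CS\sm[0^n])$. Hence $ag^{-1}\in H([0^n])$.\qed
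\end{proof}

Suppose that (\ref{eq:split}), and the equations defining $\kappa_n$, $b^\infty$ and $\Phi$, hold in $H$. Then we can define \emph{restrictions} $a|W$, which are pieces from $W$ to $Wa$.
\begin{itemize}
\item For $a\in V$, restrict the map. Restrict words letter by letter, and copies by transport.
\item For a cellular letter, use Lemma~\ref{lem:split} on the cylinders $[0^n]$. On a cylinder inside a cell, restrict the section.
\item For $\kappa_n$, $b^\infty$ and $\Phi$, use the defining equation in the same way.
\end{itemize}
The recursion is well founded if we proceed in this order: $\kappa_n$; the basic letters; the $\gamma'$ with $\gamma\in Y$; the letters $N,J$; and all other letters simultaneously. Within each group, a self-reference concerns a shorter cylinder. By construction, restrictions are additive on disjoint sets. So every word is the union of its restrictions to the parts of a partition into at least three clopen sets.

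Call a word \emph{inert} if all its restrictions are identity pieces. Inert words are trivial in $H$. Additivity gives the following test.
\begin{equation}\label{eq:test}
\parbox{10.2cm}{A word which is trivial in $H$, and restricts to the identity on every cylinder not containing $0^\infty$, is inert.}
\end{equation}
The \emph{formal germ} of a word at $\xi$ is the family of its restrictions to all sufficiently small clopen neighbourhoods of $\xi$. Formal germs can be composed.

\subsection{A presentation of $G_0$}
Let $K_n$ be the word $(\Psi(\Psi^{p_n})^{-1})^{\tau_{(n,0)}}$. It represents $(\kappa_n)_{[*]}$. Let $\cR$ be the following list of relations over $Y$, all true in $G_0$.
\begin{enumerate}
\item Finitely many defining relations of $V$ and of $P$, and (\ref{eq:support}) for basic letters.
\item $K_n$ commutes with each of finitely many small swaps generating $V(\CS\sm[*])$.
\item Equation (\ref{eq:kappa}), copied into $[*]$ and written with $K_n$; or $K_n=1$ if nothing is activated in step $n$.
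\item Equation (\ref{eq:split}) for all basic letters and all cells, with $K_n$ for $(\kappa_n)_{[*]}$.
\end{enumerate}
We spell the variable swaps as in Lemma~\ref{lem:swap}. Then $\cR$ is enumerable, uniformly in $\iota$, and it has two further properties.
\begin{itemize}
\item[(a)] All prefixes of its relators are porous with one constant, independent of $\iota$. Indeed, each relator has boundedly many factors, and each factor is a fixed word, a swap, or a word in constants.
\item[(b)] In each relation of type 2--4, the letters and the elements of $V$ involved can be chosen to fix a common cylinder inside $[110]$.
\end{itemize}

\begin{proposition}\label{prop:G0}
If $\cR$ holds in $H$, then every word over $Y$ which is trivial in $G_0$ is inert. Hence $G_0=\langle Y\mid\cR\rangle$, and $G_0$ has a decidable word problem.
\end{proposition}
\begin{proof}
By type 2 we have $K_n\in H([*])$, so restrictions of basic letters are defined. The relators of $P$ and the first equation of (\ref{eq:psi}) are inert by (\ref{eq:test}), because their sections cancel freely. Equation (\ref{eq:kappa}) holds for restrictions by definition. So all relations of $\Lambda_0$ hold for formal germs. Since labels and restrictions obey the same recursion, the label of a word at $\xi\in\cQ$ determines its formal germ at $\xi$.

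Let $w$ be trivial in $G_0$. At points of $\cQ$ its formal germ is therefore trivial. At any other point its evaluation meets only elements of $V$, and the same conclusion holds. By compactness and additivity, $w$ is inert.

Thus the trivial words are enumerable. A non-trivial word moves a point of the dense set $\cQ$, or has a non-trivial label at such a point. By Lemma~\ref{lem:labels}, these words are enumerable too.\qed
\end{proof}

\subsection{A finite presentation of $G$}
Call $\iota$ \emph{sound} if the relators it prints are exactly those of $\cR$.

\begin{theorem}\label{thm:fp}
If $\iota$ is sound, then $G$ is finitely presented and has a decidable word problem.
\end{theorem}
\begin{proof}
Fix a fibre $c_0$. Let $H$ be generated by $V$ and all letters, subject to the following finitely many relations, all true in $G$.
\begin{itemize}
\item The relations of $V$ and $P$, relations (\ref{eq:NJ}), (\ref{eq:prime}) and (\ref{eq:support}), and the equations defining $\Phi$ and the $b^\infty$. Each $b^\infty$ commutes with $V(\CS\sm[0^4])$.
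\item In each of the two factorizations in (\ref{eq:prime}), every first factor commutes with every second factor.
\item $\tau_{c_0}$ commutes with generators of the stabilizer of $c_0$ in $P$. So $\tilde\tau_c=\tau_{c_0}^{\,g}$, for $g\in P$ with $c_0g=c$, is well defined for each fibre $c$, and $\tilde\tau_c^{\,g}=\tilde\tau_{cg}$.
\item These instances of (\ref{eq:split}), with $\tilde\tau$ in place of $\tau$: for $N$ at one own fibre carrying each letter that occurs, and for $J$ at one fibre $(\iota,t,1)$.
\item These instances of (\ref{eq:split}): for $N$ and $J$ at one cell which is not own, and for each $\gamma'$ at $c_i$ and $c_is_i^{-1}$, where $i=1,2$.
\end{itemize}

\noindent{\bf Step 1: the printed relators hold.} Since $N$ commutes with $\mu$, equation (\ref{eq:split}) holds, with $\tilde\tau$, for $N$ at all own fibres. Since $J$ commutes with $\nu$, it commutes with $\tilde\tau_c$ for every $c=(\iota,t,1)$.

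Let $\rho$ be printed in step $t$, and let $m=|\omega(\iota,t)|$. Copies in $[*]$ commute with all letters. So going once around the cycle gives
\[\tilde\tau_c^{\,(N\pi)^m}=\rho'_{[*]}\,\tilde\tau_c\,(\rho'_{[*]})^{-1}.\]
The left side is $\tilde\tau_c$, because $(N\pi)^m=J^{-1}\pi^mJ$. Conjugating by an element of $P$, we see that $\rho'_{[*]}$ commutes with $\tau_{c_0}$. This means $\rho'_{[*]}=\rho'_{[c_0]}$, and the right side commutes with the copies of $s_1,s_2$ in $[*]$. Therefore $\rho'$ commutes with $s_1$ and $s_2$.

On the other hand, (\ref{eq:prime}) gives
\[\rho'=\rho_{[c_1]}(\rho')^{s_1}=\rho'_{[c_2]}(\rho')^{s_2}.\]
Hence $\rho_{[c_1]}=1$ and $\rho'=1$ in $H$. By property (b), each relation of type 2--4 is $V$-conjugate to its copy in $[c_1]$. So $\cR$ holds in $H$. In particular $\tilde\tau_c=\tau_c$. By Proposition~\ref{prop:G0}, $\gamma'=1$ in $H$ for every word $\gamma$ which is trivial in $\Gamma$.

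\noindent{\bf Step 2: restrictions exist.} We need (\ref{eq:split}) for $N$, $J$ and the primed letters. For $N$ and $J$ at cells which are not own, conjugate by powers of $\chi$. For $J$ at own fibres, use $JN\pi=\pi J$ and induction on $i$. For $\gamma'$, use (\ref{eq:prime}) to pass along the cycles $s_1$ and $s_2$, forwards from $c_i$ and backwards from $c_is_i^{-1}$. These two cycles cover all cells.

\noindent{\bf Step 3: the relations of $\Lambda$ hold for formal germs.} Let $\rho$ be trivial in $G_0$. We show that $\rho'$ restricts to the identity on each cylinder, by induction on its length. Inside fibres of type 1, use that $\rho$ is inert. Inside fibres of type 2, use the induction hypothesis, or $\rho'=1$ for a whole fibre. For $[0^n]$, use additivity. So $\rho'$ is inert.

Every section of the relators in (\ref{eq:NJ}) and (\ref{eq:prime}) either cancels freely or is freely equal to some $(\rho')^{\pm1}$ of this kind. These relators are therefore inert by (\ref{eq:test}). The equation for $b^\infty$ holds for restrictions by definition. The relations of $\Lambda_0$ were treated in Proposition~\ref{prop:G0}.

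\noindent{\bf Step 4: $H=G$.} Let $w$ be trivial in $G$. By compactness it suffices to find, around each point $\xi$, a cylinder on which $w$ restricts to the identity. For $\xi\in\cQ$ this follows from Step~3. It is also clear if the evaluation at $\xi$ meets only elements of $V$.

In the remaining case, the evaluation of some letters of $w$ never ends, and the others act near the relevant points as prefix replacements. Then a tail of $\xi$ is a product of fibre words. Such a factorization is eventually unique, since each factor ends with its only $10$.

In an endless unfolding, $N$ or $J$ occurs at most once, and only primed letters occur afterwards. A letter $b^\infty$ can continue only through a fibre of type~0, and $\Phi$ only through a fibre of type~3; after at most two such steps we reach a primed letter, $N$ or $J$. So factors of type 1 or 2 occur infinitely often. Just before any sufficiently late one, all endless unfoldings consist of primed letters.

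On the cylinder given by this prefix of $\xi$, the restriction of $w$ is therefore a copy of a primed word $\gamma'$, followed by a prefix replacement. As $w$ is trivial, the replacement is the identity, and the label of $\gamma'$ at $0^\infty$ is trivial. By Lemma~\ref{lem:labels}, $\gamma=1$ in $\Gamma$. So $\gamma'=1$ in $H$ by Step~1.

Thus $G$ is finitely presented. Its non-trivial words are enumerable as in Proposition~\ref{prop:G0}, by Lemma~\ref{lem:labels}.\qed
\end{proof}

\section{Conjugacy in $G$}\label{sec:conj}
Let $u,u'$ be words containing $1111$. We call $g\in G$ \emph{polar of type $(u,u')$} if there are disjoint cylinders $[x],[x']$, not covering $\CS$, with the following properties.
\begin{itemize}
\item $g$ acts on $[x]$ by $x\xi\mapsto xu\xi$.
\item $g^{-1}$ acts on $[x']$ by $x'\xi\mapsto x'u'\xi$.
\item $g$ maps $[x']$ onto $\CS\sm[x]$ by a $V$-bijection.
\item On $[x]\cup[x']$, the labels of $g$ are the germs of these maps.
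\end{itemize}
Under iteration of such a $g$, every point except $x'u'^\infty$ converges to $xu^\infty$. The tail classes of $u^\infty$ and $u'^\infty$ are the \emph{attracting} and the \emph{repelling class} of $g$. A class is \emph{active} if it contains $u_n^\infty$ for some activated word $u_n$.

\begin{proposition}\label{prop:conj}
Let $g$ be polar of type $(u,u')$.
\begin{enumerate}
\item If $u$ and $u'$ are activated, then $g$ is conjugate to $z$.
\item If the attracting class of $g$ is not active, then every polar conjugate of $g$ has the same attracting class.
\end{enumerate}
\end{proposition}
\begin{proof}
For 2, note that the evaluation of a letter at a point of this class ends, and meets only elements of $V$. So the class is a $G$-orbit. A conjugator maps attracting point to attracting point.

For 1, let $u=u_m$ and $u'=u_n$, and put $M=\CS\sm([x]\cup[x'])$. Define $h$ by
\[x\xi\mapsto0^4(\xi\kappa_m),\qquad x'\xi\mapsto11(\xi\kappa_n).\]
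On $[x']\sm[x'u']$, both $g$ and $h$ are $V$-bijections, with ranges $M$ and $[11]\sm[110^4]$. So we can extend $h$ by a $V$-bijection $M\to M_0$ such that $gh=hz$ on $[x']\sm[x'u']$. By (\ref{eq:psi}), $h\in G$.

By (\ref{eq:kappa}), $g^h$ and $z$ agree outside $M_0$, labels included. Hence $\delta=(g^h)^{-1}z$ is trivial outside $B$, and $g^h=z\delta^{-1}$.

We claim that $\delta$ is a word over $\cB$. Every letter is porous (Lemma~\ref{lem:porous} below), so $\delta$ is rigid on some cylinder in $B$. After multiplying by an element of $V(B)$, we may assume that $\delta$ is trivial on a cylinder in $B$. It is then $V(B)$-conjugate to its own copy $\delta_{[0^410]}$. That copy is a word over $\cB$, because $Z$ generates $G$. This proves the claim.

Replace each $b$ in this word by $b^\infty$, obtaining $\delta^\infty\in G$. The two factors in the equation for $b^\infty$ in (\ref{eq:psi}) have disjoint supports, so $\delta^\infty=\delta(\delta^\infty)^z$. This says $\delta z^{-1}=\delta^\infty z^{-1}(\delta^\infty)^{-1}$. Taking inverses, $z\delta^{-1}$ is conjugate to $z$.\qed
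\end{proof}

\section{Generic case analysis}\label{sec:generic}

\begin{theorem}\label{thm:main}
There are a finitely presented group $G$ with decidable word problem, a finite generating set $S$, and a strongly generic set $I$ of pairs of words over $S^{\pm1}$, such that every correct partial algorithm for conjugacy in $G$ halts on only finitely many pairs in $I$.
\end{theorem}

We first show that random words are conjugate to polar elements, for every sound $\iota$ and with constants independent of $\iota$. After that we choose $\iota$.

\subsection{Random words are polar}
For words $x,y$ of equal length at least $2$, we define $g_{y,x}\in V$. Let $e_y\colon\CS\sm[y]\to\CS$ be the $V$-bijection which deletes the last bit of the sibling of $y$ and changes nothing else. Put
\[g_{y,x}\colon\quad\xi\mapsto x(\xi e_y)\ \ (\xi\notin[y]),\qquad y\xi\mapsto\xi e_x^{-1}.\]
It maps $\CS\sm[y]$ onto $[x]$, and its inverse is $g_{x,y}$.

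\begin{lemma}\label{lem:porous}
There is an $\ell$ such that, for every sound $\iota$, all letters, all elements of $Z$ and all $g_{y,x}$ are $\ell$-porous.
\end{lemma}
\begin{proof}
For $g_{y,x}$, it suffices to leave the paths $y$ and $yx$, which takes at most three bits. For a letter, unfold the definitions along $\sigma$. If $\sigma$ runs out inside a word $0^n$ or $0^n1$, boundedly many further bits lead into a gap, into $[11]$, or into a set where one of finitely many elements of $V$ is rigid.

Otherwise the unfolding reaches a fixed element of $V$, some $\kappa_n$, or a primed prefix of some $\omega(\iota,t)$. In the last case we go on through fibres of type~2 until either the previous argument applies or we reach the unprimed prefix. That prefix is uniformly porous by property (a); the appended pairs $aa^{-1}$ are bounded in number.\qed
\end{proof}

Put $\lambda=2^{30}$ and $\eps=\lambda^{-3}/4$. For $k\geq 1$, let $X$ be the set of words $\alpha\beta1111$ with $|\alpha|=|\beta|=k$, and let
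\[S=Z\cup\{g_{y,x}\mid x,y\in X\}.\]
Choose $k$ so large that $|Z|/|S|$, $2^{-k}$ and $(1-2^{-\ell})^{\lfloor k/\ell\rfloor}$ are at most $\eps$. Then a random extension of any word by $k$ bits makes a given generator rigid with probability at least $1-\eps$. The number $k$ does not depend on $\iota$.

Fix $x_0\in X$, and apply random generators to the cylinder $[x_0]$. As long as they are rigid, the image is a cylinder $[\sigma]$. We regard $\sigma$ as a stack with its top on the left. Some blocks of $k$ bits in $\sigma$ are \emph{hidden}. The \emph{known top} is the prefix before the first hidden block, and we keep its length at least $k$. Initially nothing is hidden.

A step is a \emph{push} if the generator is $g_{y,x}$ and the first $k$ bits of $y$ differ from the first $k$ bits of $\sigma$. Then $\sigma$ becomes $x\sigma$, where $x=\alpha\beta1111$, and we hide $\beta$.

In any other step we look at the generator and reveal hidden blocks, from the top, until it is rigid on the known top. We apply it, and reveal one more block if the known top has become too short. The process \emph{fails} if it needs a hidden block and none is left. Given everything seen so far, the hidden blocks are independent and uniform.

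\begin{lemma}[Back-to-base estimate]\label{lem:base}
The process fails in step $j$ with probability at most $(2/\lambda)^j$. The probability that it survives $n-1$ steps and has fewer than $n/2-1$ hidden blocks left is at most $2^n\lambda^{-n/2}$.
\end{lemma}
\begin{proof}
Let the \emph{cost} of a push be $0$. Let the cost of any other step be $1$ plus the number of blocks it reveals. A step is not a push with probability at most $2\eps$. Such a step needs more than $i+1$ blocks to become rigid with probability at most $\eps^{i+1}$. So, given the past,
\[\mathbb E\,\lambda^{\mathrm{cost}}\le1+2\eps\lambda^3\sum_{i\ge0}(\lambda\eps)^i\le2 .\]
After $j$ steps, the number of hidden blocks is $j$ minus the total cost. In particular, failure in step $j$ means total cost $j$. Both claims follow from Markov's inequality.\qed
\end{proof}

Read a word $w$ of length $n$ cyclically. Suppose that its letter at position $t$ is $g_{y,x}$, and let $r$ be the word formed by the following $n-1$ letters. Call $t$ a \emph{pivot} if the process for $r$ started at $x$, and the process for $r^{-1}$ started at $y$, both survive with at least $n/2-1$ hidden blocks.

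\begin{lemma}\label{lem:pivot}
For large $n$, if $t$ is a pivot, then the conjugate $rg_{y,x}$ of $w$ is polar, and its type is computable. A random word of length $n$ has no pivot with probability $2^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
Let $r$ map $[x]$ onto $[\sigma]$, and let $r^{-1}$ map $[y]$ onto $[\sigma']$. Both $\sigma$ and $\sigma'$ are longer than $2|x|$. If $[\sigma]$ met $[y]$, it would be contained in $[y]$. Then $[x]\subseteq[\sigma']$, which is impossible. So $[\sigma]\cap[y]=\emptyset$, and likewise $[\sigma']\cap[x]=\emptyset$.

It follows that $rg_{y,x}$ maps $x\xi$ to $xu\xi$, where $u$ is $\sigma$ with at most one of its first $|x|$ bits deleted. Its inverse maps $\CS\sm[x]$ onto $[y]$, and then onto $[\sigma']$, by a $V$-bijection. On $[\sigma']$ the inverse is $\sigma'\xi\mapsto\sigma'u'\xi$, where $u'$ arises from $\sigma'$ in the same way. Each hidden block is still followed by $1111$, so $u$ and $u'$ contain $1111$. Thus $rg_{y,x}$ is polar.

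By Lemma~\ref{lem:base}, the probability that some position survives with too few hidden blocks is at most $2n2^n\lambda^{-n/2}$. Suppose that this does not happen and there is no pivot. Then each position $t$ either carries a letter from $Z^{\pm1}$, or starts a forward or backward process which fails.

Assign to $t$ the cyclic interval from $t$ to the failure; in the first case assign $\{t\}$. The event that a given interval $T$ arises in this way depends only on the letters in $T$. Its probability is at most $3\cdot2^{-14|T|}\le2^{-12|T|}$. The intervals cover the cycle, so choosing greedily by length yields disjoint ones of total length at least $n/3$. There are at most $3^n$ families of disjoint intervals. By independence, the probability is at most $3^n2^{-4n}$.\qed
\end{proof}

The \emph{type} and the \emph{classes} of a word with a pivot are those given by its first pivot.

\begin{lemma}\label{lem:spread}
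For each tail class, the probability that it is the attracting class of a random word of length $n$ is at most $2kn^2\,2^{-k(n/2-3)}$. The same holds for the repelling class.
\end{lemma}
\begin{proof}
Fix a position $t$. Condition on its letter, on everything seen in its forward process, and on the at most two hidden blocks meeting the first $|x|$ bits of $\sigma$. If $t$ is to be a pivot, then $u$ is uniform among at least $2^{k(n/2-3)}$ words. These words have the same length and agree outside a set $A$ of at most $kn$ positions.

Those among them for which $u^\infty$ lies in the given class are cyclic shifts of one another. It suffices to show that there are at most $2|A|$ of them. Suppose that $u_0$ and its shift by $d$ are two different ones. For a word $v$, let $\Delta(v)=\{i\mid v_i\ne v_{i+d}\}$, with cyclic indices. Then $\emptyset\ne\Delta(u_0)\subseteq A$.

If the shift $v$ of $u_0$ by $j$ agrees with $u_0$ outside $A$, then
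\[\Delta(u_0)-j=\Delta(v)\subseteq A\cup(A-d).\]
This leaves at most $2|A|$ values of $j$. Now sum over $t$.\qed
\end{proof}

Call a word of length $n$ \emph{good} if it has a pivot, $n$ is large enough for Lemma~\ref{lem:pivot}, and both of its classes have least period at least $\sqrt n$. There are at most $2^{\sqrt n+1}$ classes of smaller period. So a random word is good with probability $1-2^{-\Omega(n)}$. Being good is decidable, uniformly in the program $\iota$, whether or not $\iota$ is sound.

\subsection{Choosing the program: proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $W_1,W_2,\ldots$ be the standard list of recursively enumerable sets of pairs of words over $S^{\pm1}$. Given $\iota$, let $m(j)$ be the square of the largest least period of a class of a good word of length at most $j$, or $0$ if there is no such word. Consider the program which carries out the following tasks in parallel.
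\begin{itemize}
\item Print the list $\cR$ belonging to $\iota$.
\item For each $j$, wait until $W_j$ contains a pair of good words, both longer than $m(j)$. For the first such pair, activate the four words which make up their types. Do nothing further for this $j$.
\end{itemize}
This program is obtained effectively from $\iota$. By Kleene's recursion theorem, we may choose $\iota$ to be this very program, in the sense that both print the same relators and activate the same words. Then $\iota$ is sound. By Theorem~\ref{thm:fp}, $G$ is finitely presented and has a decidable word problem.

Let $I$ be the set of pairs of good words of equal length whose attracting classes are distinct and not active. By Proposition~\ref{prop:conj}, no pair in $I$ is conjugate.

A class activated for $j\ge n$ has least period greater than $\sqrt{m(j)}$. So it is not a class of a good word of length $n$. Hence at most $4n$ active classes can occur for good words of length $n$. By Lemmas~\ref{lem:pivot} and~\ref{lem:spread}, $I$ is strongly generic.

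Finally, suppose that a correct partial algorithm halts on infinitely many pairs in $I$. The pairs which it declares non-conjugate form some set $W_j$, and $W_j$ contains pairs of arbitrarily long good words. So the task for $j$ acts on some pair in $W_j$. By Proposition~\ref{prop:conj}, both words of that pair are conjugate to $z$, and hence to each other. This contradicts the correctness of the algorithm.\qed
\end{proof}

\begin{corollary}
There is a finitely presented group with decidable word problem whose conjugacy problem is not generically decidable. More precisely, there is an $\eta>0$ such that every correct partial algorithm halts on at most a fraction $2^{-\eta n}$ of the inputs of size $n$, for almost all $n$.
\end{corollary}

\section*{Conclusion}
A finite presentation and a decidable word problem put no generic upper bound on the conjugacy problem. As in Baumslag's group, almost every word in $G$ is hyperbolic, and its conjugacy class is governed by local data. In $G$ we can even compute these data. What no algorithm can certify, except in finitely many cases, is that they will never be identified.

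Three questions remain. Our estimates use a particular generating set, and we do not know whether Theorem~\ref{thm:main} holds for all generating sets. We have given no time bound for the word problem of $G$. Finally, Myasnikov and Osin \cite{MO} ask for a group with decidable word problem in which every set of words with decidable conjugacy meets only finitely many conjugacy classes. Our group does not have this stronger property, since it contains elements of every finite order.

\begin{thebibliography}{99}
\bibitem{BHM} J.~Belk, J.~Hyde, F.~Matucci. Finite germ extensions. Preprint, 2024.
\bibitem{BORS} J.-C.~Birget, A.~Yu.~Olshanskii, E.~Rips, M.~V.~Sapir. Isoperimetric functions of groups and computational complexity of the word problem. \emph{Ann. of Math.} 156 (2002), 467--518.
\bibitem{BQ} C.~Bleak, M.~Quick. The infinite simple group $V$ of Richard J. Thompson: presentations by permutations. \emph{Groups Geom. Dyn.} 11 (2017).
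\bibitem{BMR} A.~V.~Borovik, A.~G.~Myasnikov, V.~N.~Remeslennikov. Generic complexity of the conjugacy problem in HNN-extensions and algorithmic stratification of Miller's groups. \emph{Internat. J. Algebra Comput.} 17 (2007).
\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd, W.~R.~Parry. Introductory notes on Richard Thompson's groups. \emph{Enseign. Math.} 42 (1996).
\bibitem{DMW} V.~Diekert, A.~G.~Myasnikov, A.~Wei{\ss}. Conjugacy in Baumslag's group, generic case complexity, and division in power circuits. \emph{Algorithmica} 76 (2016).
\bibitem{DMW2} V.~Diekert, A.~G.~Myasnikov, A.~Wei{\ss}. Amenability of Schreier graphs and strongly generic algorithms for the conjugacy problem. \emph{J. Symbolic Comput.} 83 (2017).
\bibitem{GMO} R.~Gilman, A.~Miasnikov, D.~Osin. Exponentially generic subsets of groups. \emph{Illinois J. Math.} 54 (2010).
\bibitem{Gouezel} S.~Gou\"ezel. Exponential bounds for random walks on hyperbolic spaces without moment conditions. \emph{Tunisian J. Math.} 4 (2022).
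\bibitem{Higgins} P.~J.~Higgins. \emph{Notes on Categories and Groupoids}. Van Nostrand Reinhold, 1971.
\bibitem{Higman} G.~Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A} 262 (1961).
\bibitem{KMSS} I.~Kapovich, A.~Myasnikov, P.~Schupp, V.~Shpilrain. Generic-case complexity, decision problems in group theory, and random walks. \emph{J. Algebra} 264 (2003).
\bibitem{LS} R.~C.~Lyndon, P.~E.~Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.
\bibitem{Mather} J.~N.~Mather. The vanishing of the homology of certain groups of homeomorphisms. \emph{Topology} 10 (1971).
\bibitem{Miller} C.~F.~Miller III. \emph{On Group-Theoretic Decision Problems and Their Classification}. Princeton University Press, 1971.
\bibitem{MO} A.~Myasnikov, D.~Osin. Algorithmically finite groups. \emph{J. Pure Appl. Algebra} 215 (2011).
\bibitem{Nek} V.~Nekrashevych. Finitely presented groups associated with expanding maps. In \emph{Geometric and Cohomological Group Theory}, Cambridge University Press, 2018.
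\bibitem{OpenAI} OpenAI. Simple $F_\infty$ overgroups of groups with decidable word problem. Preprint, 2026.
\bibitem{Post} E.~L.~Post. Recursively enumerable sets of positive integers and their decision problems. \emph{Bull. Amer. Math. Soc.} 50 (1944).
\end{thebibliography}
\end{document}
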